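\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\def\eps{\epsilon}
\def\opt{\mathrm{OPT}}

\title{Streaming Connectivity Augmentation in Linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $k$-connectivity augmentation problem ($k$-CAP), a $(k-1)$-edge-connected graph on $n$ vertices must be made $k$-edge-connected by adding a cheapest set of links. For links arriving in a single-pass stream, Jin, Kapralov, Mahabadi and Vakilian gave a $(2+\eps)$-approximation in $O(\eps^{-1}n\log n)$ words, and showed that any ratio below $2$ needs quadratic space.

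We give a deterministic $(2+\eps)$-approximation in $O(n\log(1/\eps)\cdot\min\{1/\eps,\log n\})$ words, which is linear for every fixed $\eps$. Among algorithms that never output a nonexistent link, this bound is optimal for $(\log\log n)^2/\log n\le\eps\le 1/10$, and it is within a factor $O(\log\log n)$ of optimal down to $\eps=1/n$. We also attain the ratio $2$ exactly, in $O(n\log n\log W)$ words for weights up to $W$, and in an optimal $O(n\log n)$ words for tree augmentation.

Finally, we settle the unweighted problem, whose best semi-streaming ratio was known to lie between $1.409$ and $2$. The threshold is $3/2$. We give a $(3/2+\eps)$-approximation in $O(n/\eps)$ words, and derive a matching lower bound on the ratio from recent constructions of Assadi, Jiang and Xiang.
\end{abstract}

\section{Introduction}
An instance of the \emph{$k$-connectivity augmentation problem} ($k$-CAP) consists of a $(k-1)$-edge-connected graph $G$ on $n$ vertices and a set $L$ of \emph{links} with weights $w\colon L\to\{0,1,\dots,W\}$. A solution is a set of links whose addition makes $G$ $k$-edge-connected, and we seek one of minimum weight. The case $k=2$ is the \emph{tree augmentation problem} (TAP). Offline, the ratio $2$ is classical~\cite{KT93,KV94}. Polynomial-time algorithms now achieve $1.5+\eps$~\cite{TZ23}, and $1.393$ for unit weights~\cite{CTZ21}.

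Jin, Kapralov, Mahabadi and Vakilian~\cite{JKMV24} initiated the study of $k$-CAP in graph streams. Their main theorem is a one-pass $(2+\eps)$-approximation in $O(\frac n\eps\log\min(n,W))$ words. They also proved that a ratio below $2$ requires $\Omega(n^2)$ bits, and that any finite ratio requires $\Omega(n)$ bits. To our knowledge these bounds have not been improved. They leave open whether linear space suffices, how the space depends on $\eps$, and whether the ratio $2$ itself is attainable. The same paper asks for the best ratio in the unweighted case, which it places between $1.409$ and $2$. We address all four questions.

\subsection{Our Computational Model}
We work in the \emph{link arrival} model of~\cite{JKMV24}. The graph $G$ is known in advance through its cactus representation, which has size $O(n)$. The links arrive once, in adversarial order, and at the end the algorithm outputs a solution. We assume $k,W\ge2$. A word has $\Theta(\log(nW))$ bits, enough for one weighted link. The resource we measure is space. Running time is unrestricted, except in Remark~\ref{rem:time}.

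A randomized algorithm is \emph{safe} if, on every feasible instance and for every outcome of its coins, it outputs only links that occurred in the stream. It may still fail by returning an infeasible or expensive set. Every correct deterministic algorithm is safe.

\subsection{Our Results}
Table~\ref{tab:results} compares our bounds with the earlier ones.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c|l}\toprule
\textbf{Problem}&\textbf{Approx.}&\textbf{Space}&\textbf{Notes}\\\midrule
weighted $k$-CAP&$2+\eps$&$O(\frac n\eps\log n)$&\cite{JKMV24}\\
&$2-\eps$&$\Omega(n^2)$ bits&\cite{JKMV24}\\
&$2+\eps$&$O(n\log\frac1\eps\cdot\min\{\frac1\eps,\log n\})$&Theorem~\ref{thm:main}\\
&$2+\eps$&$\Omega(\frac n\eps\log\frac1\eps)$&Theorem~\ref{thm:lb}, $\eps\ge\frac{(\log\log n)^2}{\log n}$\\
&$2$&$O(n\log n\log W)$&Theorem~\ref{thm:two}\\
&$2$&$\Omega(n\log^2n/\log\log n)$&Theorem~\ref{thm:lb}, $W=n^{O(1)}$\\\midrule
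weighted TAP&$2$&$\Theta(n\log n)$&Theorems~\ref{thm:two} and~\ref{thm:lb}\\\midrule
unweighted $k$-CAP&$2$&$O(n)$&\cite{JKMV24}\\
&$<1.409$&more than $n\,\mathrm{polylog}\,n$&\cite{JKMV24,Kap21}\\
&$3/2+\eps$&$O(n/\eps)$&Theorem~\ref{thm:unw}\\
&$3/2-\eps$&$n^{1+\Omega_\eps(1/\log\log n)}$&Theorem~\ref{thm:unwlb}\\\bottomrule
\end{tabular}
\caption{One-pass bounds, in words unless marked. All algorithms are deterministic. Theorem~\ref{thm:lb} applies to safe randomized algorithms, and Theorem~\ref{thm:unwlb} to all randomized algorithms.}\label{tab:results}
\end{table}

\paragraph{Weighted links.}
We replace the factor $\log n$ of~\cite{JKMV24} by $\log(1/\eps)$ and show that the resulting bound is optimal, even for TAP, when $(\log\log n)^2/\log n\le\eps\le1/10$. For smaller $\eps$ our space grows only logarithmically in $1/\eps$. In that range we do not determine the exact complexity of general $k$-CAP: for $\eps\ge1/n$, a gap of $O(\log\log n)$ remains. The bounds do show that at ratio exactly $2$, cycles need more space than trees.

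\paragraph{Unweighted variant.}
For unit weights the ratio $2$ can be beaten, for every $k$ and in linear space. The threshold is $3/2$, which answers the question of~\cite{JKMV24}. Our main contribution here is the algorithm. The lower bound rests on the work of Assadi, Jiang and Xiang on streaming matching~\cite{AJX1,AJX2}.

\subsection{Our Techniques}
\paragraph{Linear space.}
As in~\cite{JKMV24}, which builds on~\cite{KT93,KV94}, we order the vertices so that minimum cuts become intervals, bidirect the links, and keep the arcs with extreme tails in each weight class. That paper lets a cluster of vertices share its arcs when the cluster is held together by links that are cheaper by a factor $n/\eps$. This factor is the source of its $\log n$.

We cluster at a factor $1/\eps$ instead. Then the diameter of a cluster must be controlled, although distances shrink during the stream and discarded arcs cannot be recovered. We maintain a non-crossing partition into pieces of small diameter. It may have many pieces, but it takes only $2n$ bits to record, and most pieces can hand their arcs to an enclosing piece. Over all weight scales, only $O(n)$ pieces keep any arcs.

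\paragraph{Ratio two.}
Bidirection approximates the two arcs of a link separately. We choose the two replacements together, so that the saving at one end pays for the rounding error at the other. Exponentially growing weight classes then suffice.

\paragraph{Unweighted links.}
We cut the cactus into blocks with $O(1/\eps)$ leaves each and store the undominated links for a maximal outerplanar family of block pairs. After buying $O(\eps\,\opt)$ links, all other links are essentially interchangeable at each endpoint. What remains resembles edge cover, and a maximal matching gives the ratio $3/2$.

\subsection{Related Work}
Chekuri, Jain, Mahabadi and Vakilian~\cite{CJMV25} improved the results of~\cite{JKMV24} on survivable network design and treated vertex-connectivity augmentation. Recent work on online augmentation~\cite{GS26,GHL26} concerns a different model, in which the links are known and the demands arrive.

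Several of our tools have offline precedents. Splitting an instance into small parts, and treating the links within and between parts differently, goes back to Adjiashvili~\cite{Adj17} and, for cacti, to~\cite{CTZ21}. Matchings on leaves are a standard tool for TAP~\cite{EFKN09}. Laminar families of witness cuts come from~\cite{WGMV95}. Our ratio-$2$ algorithm for trees uses the classical two-hop decomposition of tree paths~\cite{AS87}.

\subsection{Organization}
Section~\ref{sec:w} treats weighted links and Section~\ref{sec:u} unweighted links. In each, the algorithms precede the lower bounds.

\section{Weighted Connectivity Augmentation in Link Arrival Streams}\label{sec:w}

\begin{theorem}\label{thm:main}
For $0<\eps\le1/2$, weighted $k$-CAP has a deterministic one-pass $(2+\eps)$-approximation in the link arrival model that uses $O\big(n\log\frac1\eps\cdot\min\{\frac1\eps,\log n\}\big)$ words.
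\end{theorem}

\subsection{Preliminaries}\label{sec:prelim}
\paragraph{Cactus representation.}
A \emph{cactus} is a connected loopless multigraph in which every edge lies on exactly one cycle. We may assume that $G$ has edge connectivity exactly $k-1$. By~\cite{DKL76}, its vertices can be mapped to a cactus of size $O(n)$ so that its minimum cuts are exactly the preimages of the two-edge cuts of the cactus. For even $k$, the cactus can be taken to be a tree with doubled edges.

From now on $V$ is the vertex set of the cactus and $n=|V|$. We map each link to the cactus, remember its original name, and ignore it if it becomes a loop. A \emph{side} is a subset of $V$ left by exactly two cactus edges. A link \emph{covers} a set if exactly one of its ends is in the set. A link set is feasible if and only if it covers every side.

\paragraph{Ordering the vertices.}
Choose a root. On each cycle, make the vertex nearest to the root the parent of the other vertices. Order the children of a vertex cycle by cycle, and along each cycle. Number the vertices $0,\dots,n-1$ in preorder of the resulting tree. A side avoiding the root is a union of subtrees of consecutive siblings. Hence \emph{every side is an interval or the complement of an interval}.

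Two disjoint sets \emph{interleave} if there are $a<b<a'<b'$ with $a,a'$ in one set and $b,b'$ in the other. A partition is \emph{non-crossing} if no two of its parts interleave. The \emph{ends} of a set $P$ are $l(P)=\min P$ and $r(P)=\max P$, and its \emph{hull} is the interval $[P]=[l(P),r(P)]$. In a non-crossing partition, a part $Q\ne P$ that meets $[P]$ lies between two consecutive elements of $P$. So hulls are nested or disjoint. Such a partition is determined by marking the left and right ends of its parts, which takes $2n$ bits.

\paragraph{A distance.}
A link set \emph{ties} $u$ to $v$ if it covers every interval containing exactly one of $u,v$. Let $d_J(u,v)\in[0,\infty]$ be the minimum weight of a subset of $J$ that ties $u$ to $v$.

\begin{lemma}\label{lem:metric}
For all link sets $J$ and $K$:
\begin{enumerate}[label=(\alph*),nosep]
\item $d_J$ satisfies the triangle inequality.
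\item If $a<b<a'<b'$, then $d_J(b,a')\le d_J(a,a')+d_J(b,b')$.
\item If $d_K(u,v)\le\alpha\,w(uv)$ for every $uv\in J$, then $d_K\le\alpha\,d_J$, and the optimum over $K$ is at most $\alpha$ times the optimum over $J$.
\end{enumerate}
\end{lemma}
\begin{proof}
An interval separating $x$ from $z$ separates one of them from $y$, which gives (a). An interval containing $b$ but not $a'$ omits $b'$, and one containing $a'$ but not $b$ omits $a$. This gives (b). For (c), replace each link by a subset of $K$ that ties its ends. Every covered interval stays covered.
\end{proof}

\subsection{Main Step: Sharing Arcs Between Nearby Vertices}
Assume that $R=1/\eps\ge20$ is an integer. We prove the ratio $2+20\eps$, and Theorem~\ref{thm:main} follows by rescaling $\eps$.

We keep a spanning forest of the zero-weight links. For $j\ge0$, \emph{band} $j$ consists of the links with weight in $[R^j,R^{j+1})$, and its \emph{tolerance} is $\theta=R^{j-1}$. Thus $\theta\le\eps\,w(e)$ for every link $e$ in the band. Each link $uv$ gives two arcs, one with head $u$ and tail $v$, and one with head $v$ and tail $u$.

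Each band has its own partition of $V$ into \emph{pieces}, initially singletons. Let $K$ be the set of stored links, and let $d^*$ be the distance defined by all links seen so far. Note that $d^*$ never increases. We maintain three invariants between arrivals, the first two for every band.
\begin{enumerate}[label=(I\arabic*)]
\item The partition is non-crossing. The two ends of a piece are within $d^*$-distance $\theta$ of each other, and each vertex of the piece is within $d^*$-distance $\theta$ of one of them.
\item Every link $uv$ seen in the band is either \emph{retired}, in which case $d^*(u,v)\le\theta$, or has both its arcs \emph{assigned} to pieces. If an arc with head $v$ is assigned to $P$, then $v\in[P]$ and $d^*(v,P)\le\theta$.
\item $d_K(u,v)\le(2+20\eps)\,w(uv)$ for every link $uv$ seen so far.
\end{enumerate}
A piece is \emph{loaded} if some arc is assigned to it. A loaded piece stores only a summary of its arcs.

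\paragraph{Summaries.}
We use throughout whichever of the following two summaries has the smaller size bound.

\emph{First summary.} Divide the arcs of $P$ into the weight classes $[(1+\eps)^i,(1+\eps)^{i+1})$. From each class store an arc with smallest tail and an arc with largest tail. This takes $O(R\log R)$ arcs.

\emph{Second summary.} Put $\hat w(e)=\lfloor w(e)/\theta\rfloor<R^2$. A \emph{dyadic interval} is a set of integers of the form $[a2^i,(a+1)2^i)$. The \emph{type} of an arc consists of the smallest dyadic interval $D$ containing both its ends, and the half of $D$ containing its head. Ignore the types with $D\subseteq[P]$. For any other type that occurs, $D$ contains an end of $P$, so there are $O(\log n)$ of them.

For each of these types, store an arc of minimum rounded weight $m$. Call a dyadic interval $I$ \emph{admissible} if $|I|=1$ or $|I|\le\min I-m$. Divide the arcs of the type into classes according to the maximal admissible interval containing $\hat w$. From each class store an arc with smallest tail and an arc with largest tail. Arcs $e,f$ in the same class satisfy
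\begin{equation}\label{eq:class}
\hat w(f)\le2\hat w(e)-m.
\end{equation}
The interval of a class of length $s$ starts in $[m,m+3s)$, because its dyadic parent is not admissible. So there are $O(\log R)$ classes per type, and $O(\log n\log R)$ stored arcs.

Both summaries can be combined. If $[P_1],[P_2]\subseteq[P]$, the summaries of $P_1$ and $P_2$ yield a summary at $P$ of the union of their arcs. For the second summary, this is because ignored types remain ignored, and a decrease of $m$ only merges classes.

\paragraph{Algorithm description.}
When a link $e$ arrives, let $d=d_{K\cup\{e\}}$. We keep a copy of $K\cup\{e\}$, so that $d$ is fixed during the update. By (I3) and Lemma~\ref{lem:metric}(c), with $d^*$ now including $e$,
\begin{equation}\label{eq:three}
d^*\le d\le3d^*.
\end{equation}
If $w(e)=0$, update the forest. Otherwise assign each arc of $e$ to the piece of its band that contains its head.

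Next process every band $j$. Its \emph{groups} are the components of the graph joining $x$ and $y$ whenever $d(x,y)\le3R^{j+1}$. By (I1) and~\eqref{eq:three}, a piece has $d$-diameter at most $9\theta$, so it lies in one group. By (I2), an unretired link lies in the same group as the pieces holding its arcs. Apply the following rules in order, each for as long as possible.
\begin{itemize}[leftmargin=*]
\item \textbf{Retire.} If a group has $d$-diameter at most $\theta$, retire the links of the band inside it and erase the summaries of its pieces.
\item \textbf{Merge.} Unite two pieces $P,Q$, together with their arcs, if the partition stays non-crossing and the ends $l,r$ of $P\cup Q$ pass two tests:
\begin{enumerate}[label=(\roman*),nosep]
\item $d(x,\{l,r\})\le\theta$ for every $x\in P\cup Q$;
\item $d(l,r)\le\theta$, or $l$ and $r$ belong to the same one of $P,Q$.
\end{enumerate}
\item \textbf{Hand over.} Let $Q$ be a loaded piece with $d(y,Q)>3\theta$ for every $y\in[Q]\setminus Q$. If another piece $P$ has $Q\subseteq[P]$ and $d(x,P)\le\theta$ for every $x\in Q$, reassign the arcs of $Q$ to $P$. The partition does not change.
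\end{itemize}
The last rule terminates because it moves arcs to strictly larger hulls. The first two rules preserve (I1) and (I2), since $d^*\le d$. In the third, the head of an arc assigned to $Q$ lies in $[Q]$ and within $d$-distance $3\theta$ of $Q$. It therefore belongs to $Q$, and (I2) is preserved. We show below that (I1) and (I2) imply (I3) after the update.

At the end of the stream, output an optimal solution over $K$.

\paragraph{Space complexity.}
Fix a band and a group $U$ at the end of an update. All distances in this part are measured by $d$.

\begin{lemma}\label{lem:loaded}
If $U$ can be partitioned into $N$ sets of diameter at most $\theta/2$, then it contains at most $36N$ loaded pieces.
\end{lemma}
\begin{proof}
Mark the ends of the $N$ sets. Divide the ordered set $U$ into \emph{zones}: each marked vertex is a zone, and so is each maximal run of unmarked vertices. There are $z\le4N$ zones. If $x<y$ lie in one run, then the set containing $x$ has an element after $y$, and the set containing $y$ has an element before $x$. By Lemma~\ref{lem:metric}(b), every zone has diameter at most $\theta$.

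Pieces outside $U$ never obstruct a merge inside $U$. Indeed, a union that passes tests (i) and (ii) satisfies the distance bounds of (I1), so it has diameter at most $9\theta$. By Lemma~\ref{lem:metric}(b), a piece interleaving with it is within distance $18\theta$ of it, and hence lies in $U$.

Call a piece of $U$ \emph{narrow} if it lies in one zone, and \emph{wide} otherwise.

\emph{There are at most $4z$ wide pieces.} Label a wide piece by the pair of zones containing its ends. Since hulls are nested or disjoint, the labels are the edges of an outerplanar graph on the zones. So there are at most $2z$ labels. Pieces with the same label have nested hulls. Suppose a label occurs three times, and let $[P_1]\supset[P_2]\supset[P_3]$ be its three outermost hulls. Both $P_1$ and $P_2$ avoid $[P_3]$, so they lie in the two zones of the label. Thus $P_1\cup P_2$ passes both tests. A piece interleaving with this union, but with neither part, would have its hull between $[P_2]$ and $[P_1]$. It would then have the same label, contrary to the choice of $P_2$. So $P_1$ and $P_2$ could be merged, a contradiction.

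\emph{A narrow piece $Q$ satisfies $[Q]\cap U=Q$.} Otherwise some $y\in([Q]\cap U)\setminus Q$ immediately follows an element $x\in Q$ in the order of $U$. The piece $Q'$ containing $y$ lies in $[Q]$, hence in the same zone, and $Q\cup Q'$ passes both tests. For two elements $a<b$ of a third piece of $U$, each of $Q,Q'$ lies entirely inside or entirely outside $(a,b)$. They lie on the same side, because $x$ and $y$ are consecutive. So $Q$ and $Q'$ could be merged, a contradiction.

Now let $Q$ be narrow. At most $z$ such pieces begin a zone, and at most $4z$ immediately follow the right end of a wide piece. In every other case, the predecessor of $l(Q)$ in $U$ lies in the same zone as $Q$. Its piece $P$ is wide, since otherwise $P$ and $Q$ could be merged as in the previous paragraph. The predecessor is not $r(P)$, so $Q\subseteq[P]$. Every vertex of $Q$ is within distance $\theta$ of $P$, and $[Q]\setminus Q$ lies outside $U$. The third rule therefore leaves $Q$ unloaded. In total at most $9z$ pieces are loaded.
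\end{proof}

\begin{lemma}\label{lem:total}
After every update, the number of loaded pieces over all bands is $O(n)$.
\end{lemma}
\begin{proof}
Let $T$ be a minimum spanning forest of the finite $d$-distances. A group $U$ of band $j$ is spanned by a subtree $T_U$ of $T$ whose edges have length at most $3R^{j+1}$. Walk around $T_U$, using each edge twice. Start a new stretch at the next vertex whenever the current stretch would exceed length $\theta/2$. The number $N_U$ of stretches satisfies
\[
N_U-1\le2\sum_{f\in T_U}\min\{1,\,2d(f)/R^{j-1}\}.
\]
If $N_U=1$, the first rule leaves no loaded piece in $U$. Otherwise Lemma~\ref{lem:loaded} bounds their number by $72(N_U-1)$.

A fixed edge $f\in T$ contributes only to bands with $d(f)\le3R^{j+1}$. Its first three terms are at most $1$ each, and the others are at most $6/R,6/R^2,\dots$. So each of the fewer than $n$ edges of $T$ contributes $O(1)$ in total.
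\end{proof}

The summaries therefore take $O(n\log R\cdot\min\{R,\log n\})$ words. The $O(\log W)$ partitions take $2n$ bits each, which is $O(n)$ words in all. Distances and the final solution can be computed in the same space by enumerating subsets of the stored links.

\paragraph{Approximation factor.}
The following lemma is where the two ends of a link cooperate.

\begin{lemma}\label{lem:pair}
Let the arcs of $e=uv$ with heads $u$ and $v$ be assigned to $P$ and $Q$, respectively. Suppose $J$ ties $u$ to both ends of $P$, and $v$ to both ends of $Q$. Then $J$ together with at most two stored links ties $u$ to $v$. With the first summary, these links have total weight at most $2(1+\eps)w(e)$. With the second, they have total rounded weight at most $2\hat w(e)$.
\end{lemma}
\begin{proof}
Let $u<v$. Consider an interval that separates $u$ from $v$ and is not covered by $J$. Call it a \emph{$u$-interval} if it contains $u$, and a \emph{$v$-interval} otherwise. A $u$-interval contains $[P]$, so it is covered by any arc of $P$ with tail at least $v$. Likewise, a $v$-interval is covered by any arc of $Q$ with tail at most $u$. For the first summary, the extreme arcs in the weight class of $e$ suffice.

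Consider the second summary. If $v\in[P]$, there is no $u$-interval. If also $u\in[Q]$, we are done. Otherwise the type of $e$ at $Q$ is not ignored, and the arc with smallest tail in its class suffices, by~\eqref{eq:class}. The case $u\in[Q]$ is symmetric.

In the remaining case neither type is ignored, and $[P]$ lies entirely to the left of $[Q]$. A $u$-interval omits $l(Q)$, so it is disjoint from $[Q]$. Similarly, a $v$-interval is disjoint from $[P]$. Let $m_P$ and $m_Q$ be the minimum rounded weights in the types of $e$ at $P$ and $Q$. By symmetry assume $m_P\le m_Q$. Let $f$ be the stored arc of rounded weight $m_P$, and let $y$ be its tail. We choose $f'$ from the class of $e$ at $Q$, so that
\[
\hat w(f)+\hat w(f')\le m_P+2\hat w(e)-m_Q\le2\hat w(e).
\]
\begin{itemize}[leftmargin=*]
\item \textbf{Case 1: $y\ge l(Q)$.} Then $f$ covers all $u$-intervals. Take $f'$ with smallest tail. It covers all $v$-intervals.
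\item \textbf{Case 2: $y<l(Q)$.} Take $f'$ with largest tail $y'$. The vertices $y'$ and $y$ lie in the left and right halves of the dyadic interval of $e$, so $u\le y'<y\le v$. A $u$-interval not covered by $f$ contains $y$, hence $y'$, and is covered by $f'$. A $v$-interval not covered by $f'$ contains $y'$, hence $y$, and is covered by $f$.\qedhere
\end{itemize}
\end{proof}

We now prove (I3) by induction on the weight of $e=uv$. The forest handles weight zero. Let $e$ have positive weight and be unretired. By (I1) and (I2), there is a set $J$ of links seen so far, as in Lemma~\ref{lem:pair}, with $w(J)\le6\theta\le6\eps\,w(e)$. Its links are lighter than $e$. By induction they can be replaced by stored links of total weight at most $3w(J)$. Rounding loses less than $\theta$ per link, so for either summary
\[
d_K(u,v)\le2(1+\eps)w(e)+18\eps\,w(e)=(2+20\eps)w(e).
\]
If $e$ is retired, the same induction gives $d_K(u,v)\le3\theta$. This proves (I3), and Lemma~\ref{lem:metric}(c) completes the proof of Theorem~\ref{thm:main}.\qed

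\begin{remark}\label{rem:time}
With the first summary, polynomial time is possible. The distance $d_J$ is a node-weighted shortest-path distance in the graph whose nodes are the links, two being adjacent if they interleave or share an end (see~\cite{BFG14,TZ23}). Also, the two arcs chosen in Lemma~\ref{lem:pair} \emph{enter} the intervals they cover. So the bidirected stored links contain a solution of weight $(2+O(\eps))\opt$ to the directed problem solved in the last step of~\cite{JKMV24}.
\end{remark}

\subsection{Approximation Factor Exactly Two}
\begin{theorem}\label{thm:two}
Weighted $k$-CAP has a deterministic one-pass $2$-approximation in $O(n\log n\log W)$ words. For even $k$, and in particular for TAP, $O(n\log n)$ words suffice.
\end{theorem}
\begin{proof}
Put all links in one band, keep all pieces as singletons, and use the second summary with $\hat w=w$. Each vertex stores $O(\log n\log W)$ arcs. Lemma~\ref{lem:pair} with $J=\emptyset$ gives the ratio $2$.

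For even $k$, the task is to cover the edges of a tree by the paths of links. Fix a centroid decomposition of the tree. The \emph{center} of a link is the highest centroid on its path. For each vertex $u$ and each of its $O(\log n)$ possible centers $c$, store a cheapest link at $u$ with center $c$. For a link $uv$ with center $c$, the links stored for $(u,c)$ and $(v,c)$ cover its whole path, and each weighs at most $w(uv)$.
\end{proof}

\subsection{Lower Bounds on Space}
\begin{theorem}\label{thm:lb}
Let $1/n\le\eps\le1/10$. A safe one-pass algorithm that finds a $(2+\eps)$-approximation with probability at least $2/3$ needs the following number of $\Theta(\log n)$-bit words, even when $W=O(n^2)$:
\begin{enumerate}[label=(\alph*),nosep]
\item $\Omega\big(n\min\{\frac1\eps\log\frac1\eps,\ \frac{\log n}{\log\log n}\}\big)$ for $k=2$;
\item $\Omega\big(n\min\{\frac1\eps,\ \log n\}\big)$ for $k=2$;
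\item $\Omega\big(n\log n\cdot\frac{\log(1/\eps)}{\log\log(1/\eps)}\big)$ for $k=3$, if $\eps\le1/\log^2n$.
\end{enumerate}
\end{theorem}
Part (a) matches Theorem~\ref{thm:main} for $\eps\ge(\log\log n)^2/\log n$. For smaller $\eps$, part (b) or (c) is within a factor $O(\log\log n)$ of it. Taking $\eps=1/n$ gives the lower bounds for ratio $2$ in Table~\ref{tab:results}. Using parallel edges, (a) and (b) extend to all $k\ge2$, and (c) to all odd $k\ge3$.

\begin{proof}
In each construction, Alice's links form independent, uniformly random perfect matchings between fixed pairs of vertex sets. Each matching has size at least $q\ge n^{1/3}$, and there are $m$ links in total. For each pair $uv$ that could be one of her links, Bob has a \emph{query}: a list of zero-weight links, not including $uv$, that depends only on $u$ and $v$. Appending a query always gives a feasible instance, and we will verify:
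\begin{quote}
$(*)$ If $uv$ is one of Alice's links, then every $(2+\eps)$-approximate solution after the query for $uv$ contains it.
\end{quote}

We first show that $(*)$ forces $\Omega(m\log n)$ bits. Bob receives the $s$-bit memory state after Alice's links. He runs each query from that state, and records $uv$ if it appears in the answer to its own query. By safety he records only true links, and by $(*)$ he records each of them with probability at least $2/3$. So for some fixed coins he records at least $m/2$ links on at least a third of the inputs. A random perfect matching of size $a$ contains $i$ given links with probability at most $(a-i)!/a!\le(3/a)^i$. Hence $2^s(3/q)^{m/2}\ge1/3$, and $s=\Omega(m\log n)$.

The constructions below have $\Theta(n)$ vertices, which suffices.

\paragraph{Part (a).}
Let $H=\lfloor\min\{\frac1{2\eps}\ln\frac1\eps,\frac{\log n}{2\log\log n}\}\rfloor$, so that $H^H\le\sqrt n$, and let $q=\lfloor n/H^H\rfloor$. Take a complete $H$-ary tree of height $H$. Attach $q$ leaves, called \emph{sources}, to each node of height $0$. Attach $qH^{h-1}$ leaves, called \emph{sinks}, to each node of height $h\ge1$. There are $qH^H$ sources and equally many sinks.

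For each node $a$ of height $h\ge1$ and each of its $H$ original children, Alice matches the sources below that child to the sinks of $a$. These links have weight $w_h$, and $m=\Theta(nH)$. Put $w_1=\lceil1/\eps\rceil$ and $w_{h+1}=w_h+\lfloor\eps w_h\rfloor+1\le(1+2\eps)w_h$. By the choice of $H$,
\[
\min\{w_{h+1}-w_h,\ w_1\}>\eps w_h\qquad(1\le h\le H).
\]
For a source $u$ below $a$ and a sink $v$ of $a$, the query doubles every tree edge off the $u$--$v$ path by a zero-weight link. The height-$h$ link at $u$ and any link of Alice at $v$ then complete a solution.

If $uv$ is present, the optimum is at most $w_h$. A solution without it needs another link at $v$. That link has weight $w_h$ and comes from a different child of $a$, so it covers only the edge $av$ of the path. The other path edge at $a$ needs a second link, of height at least $h$. If its height is exactly $h$, it is not incident to $u$, and a third link is needed at $u$. The total is at least $2w_h+\min\{w_{h+1}-w_h,w_1\}$, which proves $(*)$.

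\paragraph{Parts (b) and (c).}
Let $b,H\ge1$ satisfy $(2b)^H\le\sqrt n$ and $18H\cdot9^b\le1/\eps$. Put $q=\lfloor n/(2b)^H\rfloor$. Place $q(2b)^H$ main vertices on a cycle, with four dummy vertices between consecutive ones. For $0\le h\le H$, divide the main vertices into consecutive \emph{level-$h$ blocks} of size $q(2b)^h$.

Write a block of level $h\ge1$ as $A_1,\dots,A_b,B_1,\dots,B_b$, its subblocks in order. Alice matches each $A_i$ to each $B_j$ by level-$h$ links of weight
\[
w_h+3^{i+j},\qquad\text{where } w_h=(4H+h)\Delta\text{ and }\Delta=3^{2b+1}.
\]
Then $m=\Theta(nbH)$. All these weights lie strictly between $(4H+1)\Delta$ and $(5H+1)\Delta\le1/\eps$.

For $u\in A_i$ and $v\in B_j$, consider the following nested sets of main vertices, where complements are taken among main vertices:
\[
S_1=\{u\},\quad S_2=A_i,\quad S_3=A_i\cup\dots\cup A_b\cup B_1\cup\dots\cup B_{j-1},\quad S_4=\overline{B_j},\quad S_5=\overline{\{v\}}.
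\]
Extend $S_t$ to a path of the cycle by adding the dummies inside it and $t-1$ more at each end. The five paths are nested and have distinct boundary edges. They split the cycle into six layers, with exactly two edges between consecutive layers and none between other layers. The query connects each of the four middle layers by a zero-weight star centered at a dummy. The uncovered sides are then exactly the five paths and their complements. The link from $u$ to $B_j$ and any link at $v$ cover them.

Suppose $uv$ is present, with weight $w=w_h+3^{i+j}$. The optimum is at most $w$, and $(2+\eps)w<2w+1$. Any three of Alice's links weigh more than $2w+1$. So a $(2+\eps)$-approximate solution without $uv$ uses exactly two of them, a link $f$ at $u$ and a link $f'$ at $v$.

The only link from $v$ to $A_i$ is $uv$. Hence $f$ must cover $S_2$, and it has level at least $h$. Symmetrically, $f'$ covers $S_4$ and has level at least $h$. One of them covers $S_3$. That link has level above $h$, or joins $u$ to some $B_{j'}$ with $j'>j$, or joins $v$ to some $A_{i'}$ with $i'>i$. In each case it weighs at least $w_h+3^{i+j+1}$. So $w(f)+w(f')>2w+1$, which proves $(*)$.

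For (c), take $b=\lfloor\frac14\log_9\frac1\eps\rfloor$ and $H=\lfloor\log n/(2\log(2b))\rfloor$. These satisfy the two conditions for large $n$.

For (b), take $b=1$ and $H=\lfloor\min\{\frac1{162\eps},\frac12\log n\}\rfloor$; if this is zero, use (a). Replace the cycle by the tree of blocks, with the main vertices as leaves, and use the queries of part (a). The level-$h$ links at $u$ and $v$ make each query feasible. Now $S_3=S_2$, and each $S_t$ is the set of leaves on one side of an edge of the $u$--$v$ path. So the proof of $(*)$ is unchanged.
\end{proof}

\section{Unweighted Connectivity Augmentation in Link Arrival Streams}\label{sec:u}

\begin{theorem}\label{thm:unw}
For $0<\eps\le1$, unweighted $k$-CAP has a deterministic one-pass $(3/2+\eps)$-approximation in the link arrival model that uses $O(n/\eps)$ words.
\end{theorem}

\subsection{Preliminaries}
We keep the cactus and the order of Section~\ref{sec:prelim}. A \emph{leaf} is a vertex of degree $2$. Every leaf forms a side by itself, so $\opt\ge\ell/2$, where $\ell$ is the number of leaves. Every side induces a connected subgraph. It also contains a leaf, as one sees by rooting the cactus outside it.

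For a link set $J$, let $\mathcal S_J$ be the family of sides not covered by $J$. It is closed under complements. Two sides $S,S'$ \emph{cross} if the four \emph{corners} $S\cap S'$, $S\setminus S'$, $S'\setminus S$ and $V\setminus(S\cup S')$ are nonempty. The corners of crossing minimum cuts are minimum cuts, by submodularity. Hence the corners of two crossing members of $\mathcal S_J$ belong to $\mathcal S_J$. It follows that the minimal members of $\mathcal S_J$ are pairwise disjoint.

\subsection{Tight Algorithm}
Cut the vertex order after every childless vertex. This gives at most $\ell$ intervals, called \emph{legs}. Within a leg, each vertex is the parent of the next. Let $q=\lceil16/\eps\rceil$, and form \emph{blocks} of $q$ consecutive legs, the last block possibly smaller.

\paragraph{Algorithm description.}
Maintain a set $Z$ of links, initially empty. Add an arriving link to $Z$ if it joins two different blocks, and this pair of blocks neither equals nor interleaves with the pair joined by a link already in $Z$. After this step, call the link \emph{local} if it lies inside a block or joins the same pair of blocks as a link of $Z$. Otherwise call it \emph{remote}. Besides $Z$, store:
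\begin{enumerate}[leftmargin=*]
\item \textbf{Extreme local links.} For each pair of blocks $A,B$ with local links, allowing $A=B$, name them so that $|A|\le|B|$. For each $y\in A$ and each leg of $B$, store the links from $y$ into that leg whose other end is smallest and largest.
\item \textbf{A forest $F$.} This is a spanning forest of the remote links.
\item \textbf{A matching $M$.} This is a greedy maximal matching among the remote links joining two leaves.
\end{enumerate}
At the end, output an optimal solution over the stored links.

\paragraph{Space complexity.}
The links of $Z$ form a simple outerplanar graph on at most $\ell/q+1$ blocks. Hence
\begin{equation}\label{eq:Z}
|Z|\le2\ell/q\le\eps\,\opt/4.
\end{equation}
Such a graph can be oriented with out-degrees at most $2$. So the sum of $\min\{|A|,|B|\}$ over its edges is at most $2n$, and Item~1 stores $O(qn)$ links. The other items store $O(n)$.

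\paragraph{Approximation factor.}
Suppose a local link $yx$ is not stored. Then Item~1 contains a link parallel to it, or links $ya,yb$ with $a<x<b$ in one leg. In the latter case $x$ is a cut vertex separating $a$ from $b$, so it separates $y$ from one of them, say $a$. Since sides are connected, $ya$ covers every side that $yx$ covers. Thus some optimal solution has the form $I\cup X$, where $I$ consists of stored local links and $X$ of remote links.

Call the ends of the links of $Z$ \emph{hubs}. Each remote link $e$ interleaves with some $z(e)\in Z$. Since sides are intervals or complements of intervals, we have:
\begin{quote}
$(\dagger)$ A side covered by neither $e$ nor $z(e)$ contains all four of their ends or none.
\end{quote}
We first construct a link set $J$ such that every side in $\mathcal S_J$ contains a hub. We then complete it to a solution.

Let $\mathcal R$ consist of the minimal members of $\mathcal S_{Z\cup I}$ that contain no hub. Each $S\in\mathcal R$ is covered by some $x(S)\in X$, and so it contains an end of a link of $F$. Call $S$ \emph{bare} if it contains no end of a link of $I$. By minimality, the bare members are exactly the single leaves not incident to $Z\cup I$. Every other $S\in\mathcal R$ contains both ends of some link $i(S)\in I$, and these links are distinct.

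Let $M'$ consist of the links of $M$ incident to a bare leaf. Call a vertex \emph{matched} if it is an end of a link of $M'$. Let $D$ consist of the links of $I$ with both ends matched. Form $J$ from $Z\cup(I\setminus D)\cup M'$ by adding, for every $S\in\mathcal R$ with no matched vertex, one link of $F$ with an end in $S$.

\begin{claim}\label{cl:size}
$|J|\le\frac32\opt+2|Z|$.
\end{claim}
\begin{proof}
Suppose $\mathcal R$ has $t$ bare members and $s$ others, and that $s'$ of the latter contain a matched vertex. Each link of $X$ equals $x(S)$ for at most two sets $S$. Let $p$ be the number of links for which there are two, both bare. Then
\begin{equation}\label{eq:c1}
t+s/2\le\tfrac32|X|+p/2.
\end{equation}
Let $a$ links of $M'$ have two bare ends, and let $b$ have an end incident to $I$. Each of the remaining $c$ links ends at a hub, so $c\le2|Z|$. Exactly $2a+b+c$ bare leaves are matched. The $p$ links above form a matching of remote links on bare leaves, and $M$ is maximal. Hence
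\begin{equation}\label{eq:c2}
p\le2a+b+c.
\end{equation}
Next we show that
\begin{equation}\label{eq:c3}
b+s\le|I|+2|D|+2s'.
\end{equation}
Charge each link of $I$ once for every matched end, and once more if it is some $i(S)$. The total charge is at least $b+s$. A link is charged at most three times. If it is charged more than once, then it belongs to $D$, or it is $i(S)$ for a set $S$ counted by $s'$. This proves~\eqref{eq:c3}. Therefore
\begin{align*}
|J|&\le|Z|+|I|-|D|+(a+b+c)+(t-2a-b-c)+(s-s')\\
&=|Z|+|I|+(t+s/2)-a+(s/2-|D|-s')\\
&\le|Z|+\tfrac32(|I|+|X|)+(p-2a-b)/2&&\rhd\text{ by \eqref{eq:c1} and \eqref{eq:c3}}\\
&\le\tfrac32\opt+2|Z|&&\rhd\text{ by \eqref{eq:c2}}.\qedhere
\end{align*}
\end{proof}

\begin{claim}\label{cl:hub}
Every side in $\mathcal S_J$ contains a hub.
\end{claim}
\begin{proof}
Suppose $S\in\mathcal S_J$ has no hub. By $(\dagger)$, it contains no end of a remote link of $J$. In particular it has no matched vertex, so $D$ does not cover it, and $S\in\mathcal S_{Z\cup I}$. Thus $S$ contains a member of $\mathcal R$. But every member of $\mathcal R$ contains an end of a remote link of $J$, a contradiction.
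\end{proof}

\begin{claim}\label{cl:complete}
Adding at most $2|Z|$ stored links makes $J$ feasible.
\end{claim}
\begin{proof}
The forest $F$ covers every side covered by $X$, so $J\cup D\cup F$ is feasible. Choose a minimal $Y\subseteq D\cup F$ with $J\cup Y$ feasible, and assume $Y\ne\emptyset$. Each $e\in Y$ has a side $S_e\in\mathcal S_J$ covered by no other link of $Y$.

No two sides $S_e,S_f$ cross. Otherwise $e$ joins two corners on the same side of $S_f$, and $f$ joins two corners on the same side of $S_e$. They touch only three corners. No other link of $J\cup Y$ covers a corner, so the fourth corner is uncovered, a contradiction.

We can therefore represent these cuts by a tree with $|Y|$ edges. That is, $V$ is mapped to the nodes of the tree so that the edge for $e$ induces the cut $S_e$. The ends of $e$ map to the two ends of that edge. Call a node \emph{occupied} if a hub maps to it. Both ends of a link of $Z$ map to one node, so the number $h$ of occupied nodes is at most $|Z|$. By Claim~\ref{cl:hub}, every node of degree one is occupied.

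Every tree edge has an occupied end. For $e\in F$, property $(\dagger)$ shows that no other tree edge separates $z(e)$ from the ends of $e$. For $e\in D$, an end of $e$ lies on a remote link of $J$, so by $(\dagger)$ it maps to an occupied node.

Thus the $h'$ unoccupied nodes are pairwise nonadjacent and have degree at least two. So $2h'\le|Y|=h+h'-1$, which gives $|Y|\le2h\le2|Z|$.
\end{proof}

By Claims~\ref{cl:size} and~\ref{cl:complete} and by~\eqref{eq:Z}, the stored links contain a solution of size at most $\frac32\opt+4|Z|\le(\frac32+\eps)\opt$. This proves Theorem~\ref{thm:unw}.\qed

\subsection{Lower Bound on the Approximation Factor}
\begin{theorem}\label{thm:unwlb}
Fix $\eps>0$. A randomized one-pass algorithm that finds a $(3/2-\eps)$-approximation for unweighted TAP with constant probability needs $n^{1+\Omega_\eps(1/\log\log n)}$ bits, for infinitely many $n$.
\end{theorem}
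The theorem extends to every $k\ge2$ by using parallel edges. As observed in~\cite{JKMV24}, augmenting a star amounts to finding a matching on its leaves. To obtain the ratio $3/2$ we need hard instances with a nearly perfect matching. We therefore carry out the product construction of the framework of~\cite{AJX1}, starting from the following two results.

\begin{theorem}[{\cite[Theorem 1]{AJX1}}]\label{thm:ers}
Fix an integer $C\ge2$ and $0<\delta<1/(40C)$. For infinitely many $N$ there is a bipartite graph with parts $A,B$ of size $N$, containing matchings $M_{i,x,y}$ for $i\in[t]$ and $x,y\in[C]$, with the following properties. Each matching has size $r=N/C-\delta N$, and $t=N^{\Omega(1/\log\log N)}$. The sets $M_i=\bigcup_{x,y}M_{i,x,y}$ are pairwise disjoint. For each $i$ there are disjoint sets $A_{i,1},\dots,A_{i,C}\subseteq A$ and $B_{i,1},\dots,B_{i,C}\subseteq B$ such that $M_{i,x,y}$ runs between $A_{i,x}$ and $B_{i,y}$. An edge outside $M_i$ joins $A_{i,x}$ to $B_{i,y}$ only if $x=y$.
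\end{theorem}

\begin{theorem}[{\cite[Theorem 3]{AJX2}}]\label{thm:blue}
For every $\eta>0$ there are integers $P,C$ and a matching $\mathbb E=\mathbb E_1\sqcup\dots\sqcup\mathbb E_P$ between two copies of $[C]^P$, of size at least $(2/3-\eta)C^P$, with the following property. For every $(x,y)\in\mathbb E_p$ and $z\in[C]^{P-p+1}$, the left vertex $(x_{<p},z)$ or the right vertex $(y_{<p},z)$ is unmatched.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:unwlb}]
Fix a small $\eta>0$ and take $\mathbb E$ from Theorem~\ref{thm:blue}; necessarily $C\ge2$. Take the graph of Theorem~\ref{thm:ers}, with $\delta$ so small that
\[
\mu:=|\mathbb E|\,r^P\ge(2/3-2\eta)N^P.
\]
For $j\in[t]^P$ and $(x,y)\in\mathbb E$, let $M(j,x,y)$ consist of the pairs $(u,v)\in A^P\times B^P$ with $u_hv_h\in M_{j_h,x_h,y_h}$ for all $h\in[P]$. These are matchings of size $r^P$, and no two of them share a pair.

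Choose $i\in[t]^P$ uniformly. The union $M^*$ of the $M(i,x,y)$ over $(x,y)\in\mathbb E$ is a matching of size $\mu$. Let $T$ be its vertex set. The base tree is a star whose leaves are $A^P\cup B^P$ and a set $Y$ of $2N^P-2\mu$ further vertices. Thus $n=\Theta(N^P)$.

The stream has $P+1$ phases. The \emph{candidates} of phase $p\le P$ are the pairs in $M(j,x,y)$ with $(x,y)\in\mathbb E_p$ and $j_{<p}=i_{<p}$. Each appears as a link independently with probability $1-\eta$. The last phase contains a perfect matching between $Y$ and $(A^P\cup B^P)\setminus T$, determined by $i$, and a link from every leaf to the center. With probability $1-o(1)$, at most $2\eta N^P$ pairs of $M^*$ are missing. In that case
\[
\opt\le|Y|+\mu+2\eta N^P\le(4/3+4\eta)N^P.
\]

Call a candidate \emph{internal} if both its ends are in $T$. No other link has both ends in $T\cup Y$, a set of $2N^P$ leaves. So a solution with fewer than $\eta N^P$ internal links has size at least $(2-\eta)N^P$. For small $\eta$, this exceeds $(3/2-\eps)(4/3+4\eta)N^P$. It remains to show that an algorithm with $s=o(tN^P)$ bits outputs a valid solution with $\eta N^P$ or more internal links only with probability $o(1)$. We may fix its coins.

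Consider an internal candidate $(u,v)\in M(j,x,y)$ of phase $p$. There are a matched left vertex $x'$ and a matched right vertex $y'$ of $\mathbb E$ with $u_h\in A_{i_h,x'_h}$ and $v_h\in B_{i_h,y'_h}$ for all $h$. We have $x'_{<p}=x_{<p}$ and $y'_{<p}=y_{<p}$. If $j_h\ne i_h$ for all $h\ge p$, then Theorem~\ref{thm:ers} gives $x'_{\ge p}=y'_{\ge p}$, contradicting Theorem~\ref{thm:blue}. Hence, given $i_{<p}$, each candidate of phase $p$ is internal with probability at most $P/t$.

Let $\sigma_p$ be the memory state after phase $p$. Let $X$ be the vector indicating which candidates of phase $p$ appear, and let $X'$ be its restriction to internal candidates. Fix $i_{<p}$. Then $(X,\sigma_p)$ is independent of $i_{\ge p}$. By the chain rule, the mutual informations $a_e=I(X_e;\sigma_p\mid X_{<e})$ sum to at most $s$. Since the coordinates of $X$ are independent, for each fixed $i$ we have $I(X';\sigma_p)\le\sum_{e\text{ internal}}a_e$. Averaging over $i$ and using data processing,
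\[
I(X';\sigma_P\mid i)\le I(X';\sigma_p\mid i)\le sP/t=o(N^P).
\]

The output is a function of $(i,\sigma_P)$. Let $E_p$ be the event that it contains at least $\eta N^P/P$ internal candidates of phase $p$ and that all of these appeared. If $X'$ and $\sigma_P$ were independent given $i$, this event would have probability at most $\pi=(1-\eta)^{\eta N^P/P}$. Data processing for relative entropy gives
\[
\Pr[E_p]\le\frac{I(X';\sigma_P\mid i)+1}{\log_2(1/\pi)}=o(1).
\]
A union bound over the $P$ phases finishes the proof.
\end{proof}

\end{document}
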